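# A martingale proof that the uncovered set of random walk on $\mathbb Z_n^d$ is Bernoulli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olesker-Taylor and Sousi proved that, for $d\ge3$ and $\alpha>\frac34(d-\frac23)/(d-1)$, the set left uncovered by random walk on $\mathbb Z_n^d$ at a fraction $\alpha$ of the cover time is close in total variation to a Bernoulli set. We give a short elementary proof, valid for all $\alpha>\frac12+\frac1d$, by applying Taylor's formula along a Doob martingale. A separate final section refines the method to reach the sharp threshold.

## 1. Introduction

Let $X$ be simple random walk on $V=\mathbb Z_n^d$, $d\ge 3$, started from the uniform distribution. Put $N=n^d$, let $\tau_x$ be the hitting time of $x$, and set
$$U_t=\{x:\tau_x>t\},\qquad q_t=\mathbb P(\tau_0>t).$$
Let $G$ be the Green function and $p_d$ the return probability of the walk on $\mathbb Z^d$. Write
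$$g=G(0)=\frac1{1-p_d},\qquad \alpha_*=\frac{1+p_d}2=1-\frac1{2g}.$$
It is classical that the expected cover time satisfies $t_{\rm cov}\sim gN\log N$ [AF, Chapter 7].

For $z\in[0,1]^V$, let $\nu_z$ be the law of the set containing each $x$ independently with probability $z_x$. A scalar subscript stands for a constant vector. The obvious coupling gives $\|\nu_z-\nu_{z'}\|_{\rm TV}\le\|z-z'\|_1$.

**Previous results.** Miller and Sousi [MS] found a time $t_*\sim t_{\rm cov}$ such that $U_{\alpha t_*}$ is asymptotically Bernoulli in total variation when $\alpha$ is close enough to $1$. They showed that this fails for $\alpha<\alpha_*$, and asked whether there is a sharp transition.

Olesker-Taylor and Sousi [OS, Theorem 1.2] proved that, for suitable $t_*\sim t_{\rm cov}$ and $p_{\alpha,n}\sim n^{-\alpha d}$,
$$\|\mathcal L(U_{\alpha t_*})-\nu_{p_{\alpha,n}}\|_{\rm TV}\to0\qquad\text{if}\qquad \alpha>\frac34\cdot\frac{d-2/3}{d-1}=\frac12+\frac1d+\frac{(d-2)^2}{4d(d-1)}. \tag{1}$$
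Their proof decomposes the walk into excursions across annuli. It combines mixing, concentration and hitting estimates from [MS] with Lezaud's inequality and the Chen–Stein method.

Prévost, Rodriguez and Sousi [PRS] used soft local times to show that, for every $\alpha>\alpha_*$, the uncovered set can be sandwiched between two Bernoulli sets of slightly different densities. They also recover (1). Convergence in total variation for all $\alpha>\alpha_*$ is listed as open in [BHT1, Section 1.1].

**What is new.** The main contribution is a short proof of the following strengthening of (1).

**Theorem 1.** *Let $d\ge3$ and $\alpha>\frac12+\frac1d$.*

*(i) For every sequence $t\sim\alpha t_{\rm cov}$, we have $\|\mathcal L(U_t)-\nu_{q_t}\|_{\rm TV}\to0$.*

*(ii) The time $t_*=\mathbb E[\tau_0]\log N$ satisfies $t_*\sim t_{\rm cov}$ and $\|\mathcal L(U_{\alpha t_*})-\nu_{n^{-\alpha d}}\|_{\rm TV}\to0$.*

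Sections 2 and 3 contain the whole proof. It uses no excursions, Harnack inequality, concentration inequality, Chen–Stein method or interlacements, and no result from [MS], [OS] or [PRS].

The rest of the paper is supplementary. The appendix checks that the particular time and density constructed in [OS] may be substituted in (ii). Section 4 proves the following theorem which, with the lower bound in [MS], identifies $\alpha_*$ as the threshold in total variation.

**Theorem 2.** *The conclusions of Theorem 1 hold for every $\alpha>\alpha_*$.*

**Conventions.** $P$ is the transition operator and $e$ ranges over the $2d$ unit vectors. Norms on $V$ use counting measure. We identify $V$ with $\mathbb Z^d\cap(-n/2,n/2]^d$ and take $n$ large. Constants $c,C>0$ do not depend on $n$. We use the standard facts that $0\le G(x)\le g-1$ for $x\neq0$ and that $G(x)\to0$ as $x\to\infty$.

## 2. Three lemmas

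The first lemma is the main idea. Following a multilinear extension along a martingale is a device I borrow from the analysis of Boolean functions [CHHL, RT].

**Lemma 3.** *Let $Z_{-1},Z_0,\dots,Z_t$ be a martingale in $[0,1]^V$. Suppose that $Z_{-1}=z$ is deterministic and that $Z_t$ is the indicator of a set $U$. With $\Delta_s=Z_s-Z_{s-1}$,*
$$\|\mathcal L(U)-\nu_z\|_{\rm TV}\le\sum_{s=0}^t\sum_{x\ne y}\mathbb E|\Delta_s^x\Delta_s^y|.$$

*Proof.* Fix a family $\mathcal A$ of subsets of $V$ and let $F(u)=\nu_u(\mathcal A)$. On the cube, $F$ takes values in $[0,1]$ and is affine in each coordinate. Hence $\partial_x^2F=0$ and $|\partial_x\partial_yF|\le2$. By Taylor's formula,
$$|F(Z_s)-F(Z_{s-1})-\nabla F(Z_{s-1})\cdot\Delta_s|\le\sum_{x\ne y}|\Delta^x_s\Delta^y_s|.$$
The gradient term has mean zero. Take expectations, sum over $s$, and note that $\mathbb EF(Z_t)=\mathbb P(U\in\mathcal A)$. ∎

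The eigenvalues of $I-P$ are $\varphi(\theta)=1-\frac1d\sum_i\cos\theta_i\asymp|\theta|^2$, for $\theta\in\frac{2\pi}nV$. The Green functions of the torus and of the lattice are
$$G_n(x)=\frac1N\sum_{\theta\ne0}\frac{e^{i\theta\cdot x}}{\varphi(\theta)},\qquad G(x)=\int\frac{e^{i\theta\cdot x}}{\varphi(\theta)}\,d\theta,$$
where $d\theta$ is the uniform probability measure on $(-\pi,\pi]^d$. Thus
$$(I-P)G_n=\mathbf 1_{\{0\}}-\frac1N,\qquad \sum_xG_n(x)=0. \tag{2}$$

**Lemma 4.**

*(a) $\max_{x\in V}|G_n(x)-G(x)|\to0$.*

*(b) $\|f(\cdot+e)-f\|_1\le dn\,\|f-Pf\|_1$ for every $f:V\to\mathbb R$.*

*(c) $\alpha_*\le\frac12+\frac1d$.*

*Proof.* (a) Take a trigonometric polynomial $Q$ with $\int|1/\varphi-Q|<\varepsilon$. For large $n$, its discrete and continuous Fourier coefficients agree on $V$. So
$$|G_n-G|\le\varepsilon+\frac{|Q(0)|}N+\frac1N\sum_{\theta\ne0}|1/\varphi-Q|(\theta).$$
The last term is a Riemann sum. It converges to $\int|1/\varphi-Q|$ by dominated convergence, since $|\theta|^{-2}$ is integrable.

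(b) Couple two continuous-time walks started from $0$ and $e$. Their coordinates in direction $e$ move independently until they meet, and all other coordinates move together. By gambler's ruin, the coupling time $\sigma$ has mean $d(n-1)/2$.

Up to an additive constant, $f=\int_0^\infty \exp(s(P-I))(f-Pf)\,ds$. The time-$s$ kernel differs from its translate by $e$ by at most $2\mathbb P(\sigma>s)$ in $\ell^1$. Hence $\|f(\cdot+e)-f\|_1\le2\mathbb E[\sigma]\,\|f-Pf\|_1$.

(c) The periodic vector field $(\sin\theta_i/\varphi)_i$ is $O(1/|\theta|)$ and $d\geq3$, so its divergence has integral zero. Using $\sum_i\sin^2\theta_i\le2d\varphi$,
$$0=\int\Big(\frac{d(1-\varphi)}\varphi-\frac{\sum_i\sin^2\theta_i}{d\varphi^2}\Big)d\theta\ge d(g-1)-2g.$$
So $g\le d/(d-2)$, which is the claim. ∎

**Lemma 5.** *Fix $\varepsilon\in(0,1)$ and put $\rho=\exp(-(1-\varepsilon)/(gN))$. There are constants $C,K$ such that, for all $r\ge0$, all $w$ and all $x\ne y$,*
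$$\mathbb P_w(\tau_x>r)\le C\rho^r,\qquad 
\mathbb P_w(\tau_x\wedge\tau_y>r)\le\begin{cases}C\rho^{r/\alpha_*}&\text{always},\\ C\rho^{2r}&\text{if }|x-y|>K.\end{cases}$$

*Proof.* Choose $K$ so that $G(v)\le\varepsilon/4$ for $|v|>K$. Let $A$ be the set to be avoided, and let $\gamma=g,\ 2g-1,\ g$ in the three cases respectively.

Put $u=\sum_{a\in A}G_n(\cdot-a)$. Off $A$ we have $Pu=u+|A|/N>u$, so $u$ attains its maximum on $A$. Lemma 4(a) then gives $-\varepsilon/3\le u\le\gamma+\varepsilon/3$.

The function $f=\gamma+2\varepsilon/3-u$ therefore takes values in $[\varepsilon/3,\gamma+\varepsilon]$. Off $A$,
$$Pf=f-\frac{|A|}N\le\Big(1-\frac{|A|}{(\gamma+\varepsilon)N}\Big)f\le\rho^{g|A|/\gamma}f.$$
Iterating gives $\frac\varepsilon3\mathbb P_w(\tau_A>r)\le(\gamma+\varepsilon)\rho^{rg|A|/\gamma}$. In the three cases, $g|A|/\gamma$ equals $1$, $1/\alpha_*$ and $2$. ∎

## 3. Proof of Theorem 1

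### Part (i)

We may take $t$ to be an integer. Fix a small $\varepsilon>0$, and take $\rho$ and $K$ from Lemma 5. Let
$$h_r(w)=\mathbb P_w(\tau_0>r),\qquad D_{r,e}(w)=h_r(w+e)-Ph_r(w).$$
The function $h_r$ has average $q_r$, vanishes at $0$, and is at most $C\rho^r$. Off the origin, $Ph_r=h_{r+1}\le h_r$. Since $h_r-Ph_r$ sums to zero,
$$\|h_r-Ph_r\|_1=2Ph_r(0)\le C\rho^r. \tag{3}$$
Lemma 4(b) now gives
$$\|D_{r,e}\|_1\le Cn\rho^r,\qquad\|h_r-q_r\|_1\le Cn^2\rho^r. \tag{4}$$
For the second bound, note that $q_r$ is the average of the translates of $h_r$, and that each translation consists of at most $dn$ unit steps. Also, by (3),
$$\frac1{2d}\sum_e\|D_{r,e}\|_2^2=\|h_r\|_2^2-\|Ph_r\|_2^2=\langle h_r+Ph_r,\,h_r-Ph_r\rangle\le C\rho^{2r}. \tag{5}$$

Apply Lemma 3 with $Z^x_{-1}=q_t$ and
$$Z_s^x=\mathbb P(x\in U_t\mid X_0,\dots,X_s)=\mathbf 1\{\tau_x\ge s\}\,h_{t-s}(X_s-x).$$
The term $s=0$ contributes at most $\|h_t-q_t\|_1^2\le Cn^4\rho^{2t}$.

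Let $s\ge1$. If $X_{s-1}=w$ and $X_s=w+e$, then $\Delta^x_s=\mathbf 1\{\tau_x\ge s\}D_{t-s,e}(w-x)$. Given $X_{s-1}=w$, the reversed past is a simple random walk from $w$, independent of the step $e$. Therefore
$$\mathbb E|\Delta_s^x\Delta_s^y|=\frac1{2dN}\sum_{w,e}\mathbb P_w(\tau_x\wedge\tau_y\ge s)\,|D_{t-s,e}(w-x)\,D_{t-s,e}(w-y)|.$$
By Lemma 5 and (4), the pairs with $|x-y|>K$ contribute in total at most
$$C\rho^{2s}\cdot n^2\rho^{2(t-s)}=Cn^2\rho^{2t}.$$
By Lemma 5, Cauchy–Schwarz and (5), the pairs with $0<|x-y|\le K$ contribute at most
$$C\rho^{s/\alpha_*}\cdot\rho^{2(t-s)}\le C\rho^{t/\alpha_*},$$
since $\alpha_*\ge\frac12$. Summing over $s$,
$$\|\mathcal L(U_t)-\nu_{q_t}\|_{\rm TV}\le Ct\,\big(n^2\rho^{2t}+\rho^{t/\alpha_*}\big).$$
Here $t=N^{1+o(1)}$ and $\rho^t=N^{-(1-\varepsilon)\alpha+o(1)}$. The bound tends to zero once $(1-\varepsilon)\alpha>\frac12+\frac1d\ge\alpha_*$. ∎

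### Part (ii)

It remains to compute the density. The following is the exponential approximation of Aldous and Brown [AB]; see also [BHT2]. We include its short proof.

**Lemma 6.** *We have $H:=\mathbb E\tau_0\sim gN$. Moreover $q_r=e^{-r/H}\big(1+O(n^{2-d}\log n)\big)$, uniformly for $r=O(N\log N)$.*

*Proof.* By (2), $\mathbb E_w\tau_0=N(G_n(0)-G_n(w))$. So $H=NG_n(0)\sim gN$.

Let $\hat P$ be the restriction of $P$ to $V\setminus\{0\}$, with Perron eigenvalue $\beta$ and unit eigenvector $\psi$, extended by $\psi(0)=0$. The constant test function gives $1-\beta\le1/(N-1)$. The spectral gap of $P$ is at least $cn^{-2}$, so
$$1-\langle\mathbf 1,\psi\rangle^2/N\le Cn^2\langle\psi,(I-P)\psi\rangle=Cn^2(1-\beta)\le Cn^{2-d}.$$
Since $q_r=\langle\mathbf 1,\hat P^r\mathbf 1\rangle/N$, we get $(1-Cn^{2-d})\beta^r\le q_r\le\beta^r$ for even $r$. By monotonicity, $q_r=\beta^r(1+O(n^{2-d}))$ for all $r$. Summing over $r$ gives $1-\beta=(1+O(n^{2-d}))/H$, and the claim follows. ∎

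Thus $t_*=H\log N\sim t_{\rm cov}$, and
$$N\,|q_{\alpha t_*}-n^{-\alpha d}|=O(n^{2-\alpha d}\log n).$$
So (ii) follows from (i) whenever $\alpha>2/d$. This completes the proof of Theorem 1. ∎

## 4. Supplement: the sharp threshold

To prove Theorem 2, we first condition on the position of the walk every $L\approx\log n$ steps, which makes the uncovered set finitely dependent. We then remove the conditioning with an $L^2$ version of the martingale argument.

Localising before applying Chen–Stein is the strategy of [PRS], although our localisation is different. The two-copy $\chi^2$ computation is standard, and was applied to uncovered sets in [MP].

This section uses three further known facts.

* **Chen–Stein** [AGG, Theorem 3]. Let $\lambda_x=\mathbb P(x\in U)$. Suppose that each event $\{x\in U\}$ is independent of $U\setminus B_x$, where $x\in B_x$. Then $\|\mathcal L(U)-\nu_\lambda\|_{\rm TV}\le8(b_1+b_2)$, where
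$$b_1=\sum_x\sum_{y\in B_x}\lambda_x\lambda_y,\qquad b_2=\sum_x\sum_{y\in B_x\setminus\{x\}}\mathbb P(x,y\in U).$$
* **Heat kernel bounds**, which follow from the Fourier expansion. For $s\geq1$, $P^s(w,x)\le C(s^{-d/2}+1/N)$. Uniformly for $s\ge n^{9/4}$ and odd $L\geq1$, $P^s(w,x)+P^{s+L}(w,x)\sim2/N$.
* **Pólya's constant** satisfies $p_3=0.3405\ldots>\frac13$ [S].

Fix $\alpha>\alpha_*$ and an integer $t\sim\alpha t_{\rm cov}$. We have $\alpha_*>\max(\frac12,\frac2d)$, using the last fact when $d=3$. So it suffices to prove (i).

Let $L\sim\log n$ be odd. Let $T$ be a multiple of $L$, with $T\sim n^2$ if $d=3$ and $T\sim\sqrt{N\log n}$ if $d\ge4$. By Parseval's identity,
$$\|G_n\|_2^2=\frac1N\sum_{\theta\neq0}\varphi(\theta)^{-2}\le\frac{CT^2}N. \tag{6}$$
Fix $\varepsilon>0$ so small that $\bar q=N^{-\alpha+\varepsilon}$ satisfies $\bar qT\le N^{-\varepsilon}$.

### Step 1. Bounds on $h_r$

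For $r\le t$ and $w\ne0$, and with $r\ge T$ in the last bound,
$$h_r(w)\asymp q_r,\qquad\|h_r-q_r\|_2\le\frac{Cq_rT}{\sqrt N},\qquad0\le q_{r-T}-q_r\le\frac{Cq_rT}N. \tag{7}$$

To see this, note that $k_r:=Ph_r(0)=N(q_r-q_{r+1})$ is nonincreasing and at most $1$. Hence $k_r\ge q_r-q_{r+N}$, and $k_r\le q_{r-N}$ if $r\geq N$. Lemma 6 gives $k_r\asymp q_r$, and the last bound follows.

By symmetry, $h_r=k_r$ on the neighbours of $0$. A walk from $w$ visits one of them before $0$, so $h_r(w)\ge k_r$. The remaining upper bounds follow from $h_r-q_r=G_n*(h_r-Ph_r)$, using the equality in (3), Lemma 4(a) and (6).

Rounding $t$ down to a multiple of $T$ changes both $\mathcal L(U_t)$ and $\nu_{q_t}$ by at most $N(q_{t-T}-q_t)\le Cq_tT\to0$. So assume that $T$ divides $t$.

Given $\mathcal S=\sigma(X_0,X_L,X_{2L},\dots)$, the pieces $X[iL,(i+1)L]$ are independent bridges. Let $\eta_i^x$ be the conditional probability that the $i$th piece visits $x$. Then
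$$\lambda_x:=\mathbb P(x\in U_t\mid\mathcal S)=\prod_{0\le i<t/L}(1-\eta_i^x).$$

### Step 2. For each fixed $m\geq1$, $\mathbb E\lambda_0^m\le N^{-m\alpha+o(1)}$

Write $\eta_i=\eta_i^0$. We claim that
$$L/g\le\sum_w\mathbb E_w\eta_0\le L+1,\qquad\sum_w\mathbb E_w[\eta_0^2]=o(L). \tag{8}$$
By translation, these sums equal $\mathbb E_0\sum_x\eta_0^x$ and $\mathbb E_0\sum_x(\eta^x_0)^2$. Since $L<n/2$, we may compute them on $\mathbb Z^d$.

The first sum is the expected size of the range. It is at least $L/g$ because each time is a last visit with probability at least $1/g$.

For the second sum, use
$$\mathbb P_0(\tau_x\le L,\,X_L=y)\le\sum_{s\le L}P^s(0,x)P^{L-s}(x,y)\le CL^{-d/2}\big(G(x)+G(y-x)\big).$$
On the event $P^L(0,X_L)\ge\delta L^{-d/2}$, this shows that $\eta_0^x\le\delta$ for all but $C_\delta$ sites $x$. We always have $\sum_x\eta_0^x\le L+1$, so on this event $\sum_x(\eta^x_0)^2\le C_\delta+\delta(L+1)$. Splitting according to whether $|X_L|>a\sqrt L$, the complementary event has probability at most $a^{-2}+Ca^d\delta$ for every $a\ge1$. Letting $L\to\infty$, then $\delta\to0$, then $a\to\infty$ proves (8).

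Now let $M=\lfloor n^{5/2}\rfloor$, $\mu=ML/N\to0$ and $S=\sum_{n^{9/4}\le i<M}\eta_i$. Uniformly in the starting point $w$, (8) and the heat kernel bounds give
$$(1-o(1))\mu/g\le\mathbb E_wS\le C\mu,\qquad\sum_{n^{9/4}\le i<M}\mathbb E_w[\eta_i^2]=o(\mu).$$
Expand $S^2$. Use $2\eta_i\eta_{i+1}\le\eta_i^2+\eta_{i+1}^2$ for adjacent terms, and the Markov property at time $(i+1)L$ for $\eta_i\eta_j$ with $j\geq i+2$. This gives
$$\mathbb E_wS^2\le o(\mu)+C\mu L\sum_{l=1}^M\big((lL)^{-d/2}+1/N\big)=o(\mu).$$
Hence
$$\mathbb E_we^{-mS}\le1-m\mathbb E_wS+m^2\mathbb E_wS^2\le e^{-(m-o(1))\mu/g}.$$
Since $\lambda_0\le\exp(-\sum_{i<t/L}\eta_i)$, applying this in $\lfloor t/(ML)\rfloor$ successive windows proves the moment bound.

Define the martingale
$$Z_j^x=\mathbb E[\lambda_x\mid X_0,X_L,\dots,X_{jT}]=h_{t-jT}(X_{jT}-x)\prod_{i<jT/L}(1-\eta_i^x),\qquad0\le j\le t/T.$$
It ends at $\lambda$. Doob's inequality with $m>1/\varepsilon$ yields
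$$\mathbb P\big(\max_{j,x}Z_j^x>\bar q\big)\le N^{1-m\varepsilon+o(1)}\to0. \tag{9}$$

### Step 3. $\|\mathcal L(U_t)-\mathbb E\nu_\lambda\|_{\rm TV}\to0$

Given $\mathcal S$, the event $\{x\in U_t\}$ depends only on the bridges starting within graph distance $L$ of $x$. So Chen–Stein applies conditionally, with $B_x$ the ball of radius $2L$.

By (9), $b_1\le CNL^d\bar q^2=o(1)$ with probability tending to $1$. By Lemma 5, $\mathbb Eb_2\le N^{1-\alpha/\alpha_*+o(1)}\to0$. The conditional distance therefore tends to zero in probability, and hence in mean.

### Step 4. $\|\mathbb E\nu_\lambda-\nu_{q_t}\|_{\rm TV}\to0$

Let $j<t/T$. Condition on $X_0,X_L,\dots,X_{jT}$, and suppose that all entries of $z=Z_j$ are at most $\bar q$. Expectations up to (11) are conditional. Put
$$\xi_x=\frac{Z^x_{j+1}-z_x}{\sqrt{z_x(1-z_x)}},$$
with $\xi_x=0$ if $z_x=0$. Then $\mathbb E\xi=0$. Write $r=t-jT$, $w=X_{jT}$, $w'=X_{(j+1)T}$ and $R=X[jT,(j+1)T]$, and let
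$$\zeta_x=\mathbb P(x\in R\mid\mathcal S),\qquad u_x=|h_{r-T}(w'-x)-h_r(w-x)|/q_r.$$
When $z_x>0$, we have $Z^x_{j+1}/z_x=(1-\zeta_x)h_{r-T}(w'-x)/h_r(w-x)$. So (7) gives
$$|\xi_x|\le C\sqrt{\bar q}\,(\zeta_x+u_x),\qquad\|u\|_2^2\le CT^2/N. \tag{10}$$
Since $\|\zeta\|_2^2\le\|\zeta\|_1\le T+1$, we get $\|\xi\|_2^2\le C\bar qT\le1$.

Let $\xi'$ be an independent copy of $\xi$. Using $e^a\le1+a+a^2$ for $|a|\le1$,
$$\chi^2\big(\mathbb E\nu_{Z_{j+1}}\,\big|\,\nu_z\big)=\mathbb E\prod_x(1+\xi_x\xi'_x)-1\le\mathbb Ee^{\langle\xi,\xi'\rangle}-1\le\mathbb E\langle\xi,\xi'\rangle^2=\|\mathbb E\xi\xi^{\top}\|_{\rm HS}^2.$$

By Jensen's inequality, $\mathbb E(\zeta+u)(\zeta+u)^\top\preceq2\mathbb E\mathbf 1_R\mathbf 1_R^\top+2\mathbb Euu^\top$ as positive semidefinite matrices. The Hilbert–Schmidt norm is monotone on such matrices. With the entrywise bound (10), this gives
$$\|\mathbb E\xi\xi^\top\|_{\rm HS}\le C\bar q\,\big(\|\mathbb E\mathbf 1_R\mathbf 1_R^\top\|_{\rm HS}+T^2/N\big).$$
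Let $\Gamma=\sum_{s=0}^TP^s(0,\cdot)$. By (2), $\Gamma=G_n-P^{T+1}G_n+(T+1)/N$. By the Markov property,
$$\mathbb P(x,y\in R)\le\Gamma(x-w)\Gamma(y-x)+\Gamma(y-w)\Gamma(x-y).$$
So $\|\mathbb E\mathbf 1_R\mathbf 1_R^\top\|_{\rm HS}\le2\|\Gamma\|_2^2\le CT^2/N$ by (6). Total variation is at most $\sqrt{\chi^2}$, and therefore
$$\|\mathbb E\nu_{Z_{j+1}}-\nu_z\|_{\rm TV}\le C\bar qT^2/N. \tag{11}$$

Stop the martingale when an entry first exceeds $\bar q$, sum (11) over the $t/T$ steps, and use (9). We obtain
$$\|\mathbb E\nu_\lambda-\mathbb E\nu_{Z_0}\|_{\rm TV}\le C\bar qT\log N+o(1)\to0.$$
Finally, $\|\nu_{Z_0}-\nu_{q_t}\|_{\rm TV}\le\sqrt N\,\|h_t-q_t\|_2\le Cq_tT\to0$ by (7). Steps 3 and 4 prove Theorem 2. ∎

## Appendix. The time and density constructed in [OS]

Theorem 1(i) already applies at the time used in [OS]. Substituting their density for the true one is a one-site computation. Excursions appear here only because their constants are defined through excursions.

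For $\alpha<1$ in the range (1) and small $\varepsilon,\psi>0$, they take
$$R=n^{2\alpha-1-\varepsilon},\qquad r=R^{1-\varepsilon},\qquad\delta=r^{(2-d)/2}n^\psi.$$
They cut the path at the successive exits $Y_0,Y_1,\dots$ from $B(0,R)$ that follow a visit to $\partial B(0,r)$. Let $e^{-\ell_i}$ be the probability, given $Y_{i-1}$ and $Y_i$, that the $i$th piece misses $0$. Let $m$ and $\bar T$ be the stationary means of $\ell_i$ and of the duration of a piece. Their time and density are
$$t'=\frac{\bar T}m\log N,\qquad p'=\mathbb E\exp\Big(-\sum_{1\le i\le A}\ell_i\Big),\qquad\text{where } A=\frac{\alpha\log N}{(1+\delta)m}.$$

Put $\kappa=r^{2-d}\le\delta$. We use the standard bounds $G(x)\asymp|x|^{2-d}$ and $|G_n(x)|\le C|x|^{2-d}$ for $x\ne0$. We also use Harnack's inequality [LL]: the exit distributions of $B(0,R)$ from any two points of $B(0,R/2)$ are comparable.

These facts show that $\ell_i\asymp\kappa$, and that the kernel $\Pi$ of $Y$ satisfies a Doeblin condition uniformly in $n$. Together with $\mathbb E_w\tau_0=H-NG_n(w)$ and the mean exit time $O(R^2)$, they also show that every piece has conditional mean duration $O(\kappa N)$, and that $\mathbb E_{Y_0}\tau_0=H+O(\kappa N)$.

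Let $f_i$ be a fixed function of the $i$th piece, with stationary mean $\bar f$ and conditional mean $b(Y_{i-1})$. By Doeblin's condition, $F=\sum_{k\ge0}\Pi^k(b-\bar f)$ is $O(\|b\|_\infty)$. Moreover
$$\sum_{i=1}^k(f_i-\bar f)+F(Y_k)-F(Y_0)$$
is a martingale. Let $J\geq1$ be the index of the first piece that hits $0$. We use the martingale three times.

* For $f_i=\ell_i$, the increments are $O(\kappa)$. Jensen's inequality and Hoeffding's lemma give $p'=e^{-mA+O(\kappa+A\kappa^2)}=N^{-\alpha}(1+O(\delta\log n))$.
* For $f_i$ the indicator of hitting $0$, stopping at $J$ gives $m\,\mathbb EJ=1+O(\kappa)$.
* For $f_i$ the duration, stopping at $J$ gives $\bar T\,\mathbb EJ=H+O(\kappa N)$.

Hence $t'=t_*(1+O(\kappa))$, and Lemma 6 gives $N|p'-q_{\alpha t'}|=O(N^{1-\alpha}\delta\log n)$. For small $\varepsilon$ and $\psi$, this tends to zero when $d(1-\alpha)<(2\alpha-1)(d-2)/2$, which is exactly the range (1). So Theorem 1(i) also gives (1) with the constants of [OS].
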